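\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[An elementary counterexample to the rigidity conjecture]{An Elementary Counterexample to the\\ Rigidity Conjecture in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonrigid module of projective dimension two is written down over the twelfth Veronese subring of $K[u,v]$, where $K$ is any field. This proves Heitmann's theorem with Gauss's lemma in place of the theory of generic resolutions, and over a ring of the least possible dimension.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated module $M$ over a Noetherian ring $R$ is called rigid when, for all finitely generated $N$ and all $i\ge1$, the vanishing of $\Tor_i^R(M,N)$ forces that of every higher Tor. The notion goes back to Auslander's work on unramified regular local rings \cite{Au}, and Lichtenbaum \cite{Li} proved that rigidity holds over every regular local ring. The rigidity conjecture of Peskine and Szpiro \cite{PS} predicted that regularity of $R$ could be replaced by finiteness of the projective dimension of $M$. Of the conjectures that accompanied it, the intersection and zero divisor conjectures are now theorems, the last case being due to Roberts \cite{Ro}. Counterexamples to the remaining three were recently given by Ma \cite{Ma}.

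The rigidity conjecture itself was disproved in 1993 by Heitmann \cite{He}. He found an affine domain $R$, a module $M$ with a resolution
$0\to R^2\to R^4\to R^8\to M\to0$,
and a module $N$ of length 3 for which $\Tor_1^R(M,N)$ vanishes and $\Tor_2^R(M,N)$ does not. His computation of Tor is short, and the difficulty lies in the exactness of the resolution. He starts from the coordinate ring of a variety of complexes, which has 40 generators, adjoins 28 quotients of minors, and quotes exactness over the resulting ring from Bruns \cite{Br}. Generic resolutions of this kind originate with Hochster \cite{Ho}, and Tchernev's later examples with other Betti numbers also depend on them; see the survey \cite[\S3]{CW}.

The purpose of this note is to remove that theory from the proof. Our ring is the twelfth Veronese subring of $K[u,v]$, a normal domain of dimension two. In our resolution the first map multiplies a linear polynomial by a fixed quadratic, and the second evaluates a cubic at the two roots of that quadratic. Exactness then says that a cubic vanishing at both roots is divisible by the quadratic, and this follows from Gauss's lemma. None of the results cited above is used.

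The module $N$, and the complex obtained by tensoring the resolution with $N$, are Heitmann's. So is the idea of defining the action on $N$ by prescribing it freely on minimal generators of the ring. What is new is the ring, the resolution, and the proof of exactness. We do not address his questions about complete intersections and about pairs in which both modules have finite projective dimension.

\section{The example}

Let $K$ be any field, let $x_k=u^{12-k}v^k$ for $0\le k\le12$, and let
\[
R=K[x_0,\dots,x_{12}]\subset K[u,v].
\]
The monomials of degree divisible by 12 form a $K$-basis of $R$. Among them are $h_i=u^{36-11i}v^{11i}$ for $0\le i\le3$. Matrices will act on row vectors from the right. Set
\[
X=\begin{pmatrix}
x_{12}&-x_1-x_{11}&x_0&0\\
0&x_{12}&-x_1-x_{11}&x_0
\end{pmatrix}
\]
and
\[
Y=\begin{pmatrix}
x_8&x_7&x_6&x_5&x_4&x_3&x_2&x_1+h_0\\
x_9&x_8&x_7&x_6&x_5&x_4&x_3&x_2+h_1\\
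x_{10}&x_9&x_8&x_7&x_6&x_5&x_4&x_3+h_2\\
x_{11}&x_{10}&x_9&x_8&x_7&x_6&x_5&x_4+h_3
\end{pmatrix}.
\]
The first lemma will be proved after the theorem has been deduced from it.

\begin{lemma}\label{exact}
The sequence $0\to R^2\xrightarrow{X}R^4\xrightarrow{Y}R^8$ is exact.
\end{lemma}

\begin{definition}
Let $N=K^3$, and define endomorphisms $s,t$ of $N$ by
\[
s(a,b,c)=(0,0,a),\qquad t(a,b,c)=(0,0,b).
\]
They satisfy $s^2=st=ts=t^2=0$. Let $L$ be the line spanned by $(0,0,1)$.
\end{definition}

\begin{lemma}\label{action}
There is an $R$-module structure on $N$, of length $3$, for which $X$ and $Y$ act as the block matrices $(sI_2\ \ tI_2)$ and $(sI_4\ \ tI_4)$ respectively.
\end{lemma}

\begin{proof}
Define a $K$-linear map $\varphi\colon R\to\operatorname{End}_K(N)$ by
\[
\varphi(1)=1,\qquad \varphi(x_8)=\varphi(x_{12})=s,\qquad \varphi(x_0)=\varphi(x_4)=t,
\]
with all other monomials of $R$ sent to zero. If $m,m'\in R$ are nonconstant monomials, then $mm'$ has degree at least 24, so $\varphi(mm')=0=\varphi(m)\varphi(m')$. Hence $\varphi$ is a ring homomorphism. Applying it to the entries of $X$ and $Y$ gives the stated matrices. Every $x_k$ annihilates $L$ and $N/L$, so the length of $N$ is $\dim_KN=3$.
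\end{proof}

\begin{theorem}\label{main}
Over the two-dimensional affine domain $R$, the module $M=R^8/R^4Y$ and the length $3$ module $N$ satisfy
\[
\pd_RM=2,\qquad \Tor_1^R(M,N)=0,\qquad \Tor_2^R(M,N)\cong K^2\ne0.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{exact} and \ref{action}, the modules $\Tor_i^R(M,N)$ are the homology of
\[
0\to N^2\xrightarrow{(sI_2\ \ tI_2)}N^4\xrightarrow{(sI_4\ \ tI_4)}N^8\to0.
\]
The map $N\to N^2$ given by $n\mapsto(sn,tn)$ has kernel $L$ and image $L^2$. Up to the order of the coordinates, $(sI_r\ \ tI_r)$ is a direct sum of $r$ copies of this map, so it has kernel $L^r$ and image $L^{2r}$. Therefore $\Tor_1^R(M,N)=L^4/L^4=0$ and $\Tor_2^R(M,N)=L^2\cong K^2$. The latter gives $\pd_RM\ge2$, and Lemma \ref{exact} gives $\pd_RM\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
Identify $(f_0,\dots,f_{r-1})\in R^r$ with the polynomial $f=\sum f_iT^i\in R[T]$. Then $X$ is multiplication by
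\[
Q=x_{12}-(x_1+x_{11})T+x_0T^2=(uT-v)(u^{11}T-v^{11}),
\]
and so is injective. The roots of $Q$ in $K(u,v)$ are $\tau=v/u$ and $\tau^{11}$, which are distinct. Since $x_{j+i}=x_j\tau^i$ and $h_i=h_0\tau^{11i}$, for $f\in R^4$ we have
\[
fY=\bigl(x_8f(\tau),\ x_7f(\tau),\ \dots,\ x_2f(\tau),\ x_1f(\tau)+h_0f(\tau^{11})\bigr).
\]
Thus $fY=0$ if and only if $f(\tau)=f(\tau^{11})=0$, that is, if and only if $f=gQ$ for some $g\in K(u,v)[T]$ of degree at most one.

It remains to see that such a $g$ has its coefficients in $R$. The coefficients $u^{12}$ and $v^{12}$ of $Q$ are relatively prime in $K[u,v]$, so $g\in K[u,v][T]$ by Gauss's lemma. Now grade $K[u,v][T]$ by degree in $u,v$ alone, so that $Q$ is homogeneous of degree 12. If $g$ has a nonzero component of degree $e$, then $f=gQ$ has a nonzero component of degree $e+12$, and so 12 divides $e$. Hence $g\in R[T]$.
\end{proof}

\begin{remarks}
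Let $P=(x_0,\dots,x_{12})$. The ring $R_P$ and its completion are flat over $R$, and tensoring with either leaves $N$ unchanged because $P^2N=0$. Theorem \ref{main} therefore holds over these local rings as well. The entries of $X$ and $Y$ lie in $P$, so the Betti numbers there are $\langle 8\ 4\ 2\rangle$, as in \cite{He}.

No counterexample exists in smaller dimension. Over a Noetherian ring of dimension at most one, the Auslander--Buchsbaum formula shows that a finitely generated module of finite projective dimension has projective dimension at most one, and such a module is trivially rigid.

To obtain a graded example, remove the $h_i$ from the eighth column of $Y$ and make them a ninth column. This changes neither the kernel of $Y$ on $R^4$ nor its kernel on $N^4$, so the conclusions of Theorem \ref{main} hold for the new cokernel, which is graded.
\end{remarks}

\end{document}
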